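\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\At}{\mathbb A}
\newcommand{\Al}{\mathbb A^{<}}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathit{fa}}
\newcommand{\Prb}{\mathit{Pr}}
\newcommand{\ueq}{\stackrel{?}{=}}
\newcommand{\tf}[1]{\mathsf{#1}}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\NP}{\textup{NP}}
\newcommand{\NEXP}{\textup{NEXPTIME}}

\title{Nominal and pattern unification modulo equations:\\
undecidability for a finitary theory, and the complexity of AC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
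\maketitle

\begin{abstract}
Nominal unification and higher-order pattern unification add binding to first-order unification and remain decidable. We study what happens when the function symbols also obey equations.

We construct a finite set of variable-preserving equations for which first-order unification is finitary, has a terminating complete algorithm, and is decidable in NP, but for which nominal unification and pattern unification are undecidable. One equality, with one unknown and two names, suffices. This gives a negative answer to Problem~84 of the RTA list (Jouannaud, 1995), even when a first-order algorithm is supplied.

We then solve nominal unification modulo associativity and commutativity. We give a terminating algorithm which returns a finite complete set of unifiers with fixed-point constraints, and we prove that solvability is NEXPTIME-complete; the first-order problem is NP-complete. The lower bound also holds for patterns. Solvability remains decidable when purely associative symbols are added.
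\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{About unification with binders and equations}

Languages with binders usually come with equations. Parallel composition of processes is associative and commutative (AC), and so are conjunction of formulas and addition under an integral sign. Rewriting and proof search in such languages need unification modulo $\alpha$-equivalence and the equations together.

Each ingredient is well understood separately. For binders we have nominal unification \cite{UPG} and higher-order pattern unification \cite{Miller}. Dowek, Gabbay and Mulligan \cite{DGM} and Levy and Villaret \cite{LV} showed how closely these correspond. For equations we have first-order algorithms, such as Stickel's for AC \cite{Stickel}.

The difficulty in putting them together is that an unknown can be compared with a renamed copy of itself:
\[
\begin{array}{ll}
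\text{Informal:} & \text{Which $t$ are unchanged when $x$ and $y$ are exchanged?}\\
\text{Nominal:} & X\ueq (a\ b)\cdot X\\
\text{Pattern:} & \lambda a.\lambda b.X\,a\,b\ueq\lambda a.\lambda b.X\,b\,a
\end{array}
\]
Without equations this says that $a$ and $b$ are not free in $X$. With a commutative $+$ it has the further solutions $a+b$, $\tf f(a)+\tf f(b)$, and infinitely many others. A unification algorithm must now decide whether a problem has a \emph{symmetric} solution. This leads to two questions.

\subsection{Question 1: about reusing a first-order algorithm}

\emph{If we can unify modulo $E$ without binders, can we do so with binders?}

Nipkow and Qian \cite{NQ} turn a first-order algorithm into a complete, possibly non-terminating, higher-order procedure. They require the two sides of each axiom to have the same variables. On patterns one would hope for a decision procedure, and for AC Boudet and Contejean found one \cite{BC97}. Problem~84 of the RTA list, due to Jouannaud \cite{RTA}, asks whether pattern unification is decidable modulo every set of such variable-preserving equations.

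Some hypothesis on $E$ is needed, since first-order unification can already be undecidable for these theories \cite{SS}. The substance of the question is whether \emph{binding} can destroy decidability. We show that it can, even when $E$ is finite and we can compute a finite complete set of unifiers for every first-order problem with arbitrary free symbols.

\subsection{Question 2: about associativity and commutativity}

\emph{Can we solve nominal problems modulo AC, and at what cost?}

Algorithms are known for nominal unification modulo commutativity \cite{NomC,Fix} and for nominal AC-matching \cite{ACmatch}. The latter paper leaves nominal AC-unification open, because the direct adaptation of Stickel's algorithm loops. The shortage of nominal equational unification algorithms is identified in \cite{FNS} as an obstacle to nominal narrowing.

We give an algorithm, and we determine the complexity of the decision problem. It is provably higher than in the first-order case.

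\subsection{Equational unification in this paper}

We use the permissive nominal terms of \cite{DGM}. Their equality does not depend on a freshness context, so terms modulo equality form a single algebra on which permutations act. Our arguments take place in that algebra.

We prove the following.
\begin{itemize}
\item There is a finite variable-preserving theory whose first-order unification is finitary and in \NP, and whose nominal unification and pattern unification are undecidable (Theorem~\ref{thrm.main}).
\item With free, commutative and AC symbols, every nominal problem has a computable finite complete set of unifiers with fixed-point constraints (Theorem~\ref{thrm.algorithm}).
\item Solvability of these problems is \NEXP-complete. It is in \NP\ if the number of atoms is bounded. Pattern unification modulo AC is \NEXP-hard (Theorems~\ref{thrm.upper} and~\ref{thrm.lower}).
\item Solvability is decidable for any mixture of free, associative, commutative and AC symbols (Theorem~\ref{thrm.assoc}).
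\end{itemize}

\subsection{Map of the paper}

Section~\ref{sect.terms} fixes the syntax and gives the link to patterns which our negative results need (Lemma~\ref{lemm.plain}).

Section~\ref{sect.group} answers Question~1. It builds a theory from a group, in such a way that first-order unification depends on the word problem and nominal unification on the conjugacy problem.

Sections~\ref{sect.ac} and~\ref{sect.lower} answer Question~2, and can be read independently of Section~\ref{sect.group}. The central step is Lemma~\ref{lemm.decomp}.

Section~\ref{sect.concl} discusses related and future work. Three auxiliary proofs are in Appendix~\ref{sect.app}.

\section{Permissive nominal terms modulo a theory}
\label{sect.terms}

We recall the syntax of \cite{DGM} and add equations to it (Definitions~\ref{defn.terms} and~\ref{defn.theory}). We then identify a class of problems on which nominal and pattern unification agree modulo any theory.

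\subsection{Terms, problems, and solutions}

\begin{defn}
\label{defn.terms}
The set of \textbf{atoms} is $\At=\Al\uplus\At^{>}$, where both parts are countably infinite. A \textbf{permission set} is a set $S\subseteq\At$ with finite symmetric difference from $\Al$. There are infinitely many \textbf{unknowns} $X^S$ for each $S$. A \textbf{permutation} $\pi$ is a bijection on $\At$ which moves finitely many atoms. Given a finite signature of term-formers with arities, \textbf{terms} are
\[
r,s ::= a\mid \tf f(r,\dots,r)\mid [a]r\mid \pi\cdot X^S .
\]
We call $\pi\cdot X^S$ a \textbf{suspension}. We omit identity permutations, and we omit $S$ when it is understood.

The term $\pi\cdot r$ is obtained by applying $\pi$ to all atoms, bound or not, where $\pi\cdot(\pi'\cdot X)$ is $(\pi\circ\pi')\cdot X$. \textbf{Free atoms} are given by
\[
\fa(a)=\{a\},\quad \fa(\tf f(r_1,\dots,r_n))=\textstyle\bigcup_i\fa(r_i),\quad
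\fa([a]r)=\fa(r)\setminus\{a\},\quad \fa(\pi\cdot X^S)=\pi\cdot S .
\]
A \textbf{substitution} $\theta$ maps each $X^S$ to a term with free atoms in $S$. It acts without avoiding capture, and $(\pi\cdot X)\theta$ is $\pi\cdot\theta(X)$.
\end{defn}

\begin{defn}
\label{defn.theory}
A \textbf{theory} $E$ is a finite set of equations between first-order terms which is \textbf{variable-preserving}: the two sides of each equation have the same set of variables. Write $=_E$ for first-order equality modulo $E$.

Let $\approx$ be the least congruence on terms which contains every instance of an equation of $E$, together with
\[
[a]r\approx[b]\,(b\ a)\cdot r\quad\text{if }b\notin\fa(r),
\qquad
\pi\cdot X^S\approx\pi'\cdot X^S\quad\text{if $\pi$ and $\pi'$ agree on $S$}.
\]
Write $\TT$ for the set of terms modulo $\approx$.

A \textbf{problem} $\Prb$ is a finite set of equalities $r\ueq s$. A \textbf{solution} is a $\theta$ such that $r\theta\approx s\theta$ for each of them. When we measure problems, a permutation is written as a list of swappings and a permission set as its difference from $\Al$.
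\end{defn}

By \cite{DGM}, $\fa(\pi\cdot r)=\pi\cdot\fa(r)$, $\fa(r\theta)\subseteq\fa(r)$, and permutations commute with substitutions. Inspecting the generators of $\approx$, we see that $\fa$ and the actions of permutations and substitutions are well-defined on $\TT$.

\begin{rmrk}
\label{rmrk.ordinary}
Our results on solvability apply equally to the nominal terms of \cite{UPG}. Place their atoms in $\Al$, give their unknowns the permission set $\Al$, and replace a freshness goal $a\#r$ by $Y^{\Al\setminus\{a\}}\ueq r$ for a new $Y$. This preserves the existence of a solution without unknowns. In either syntax a solvable problem has such a solution, because leftover unknowns can be replaced by $[a]a$.
\end{rmrk}

\subsection{Relation to higher-order patterns}

\begin{defn}
\label{defn.plain}
Call $\Prb$ \textbf{plain} when it has no abstractions, all its permission sets equal $\Al$, and all atoms that occur in it or are moved by its permutations lie in $\Al$. Let $D=\{d_1,\dots,d_n\}$ be those atoms.

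We translate a plain problem to the simply typed $\lambda$-calculus with one base type, following \cite{DGM}. Atoms become variables of base type, term-formers become first-order constants, and $\pi\cdot X$ becomes $X\,\pi(d_1)\cdots\pi(d_n)$. Both sides of each equality are prefixed with $\lambda d_1\dots\lambda d_n$. The result is a pattern unification problem, which we write $\Prb^\lambda$.
\end{defn}

\begin{lemm}
\label{lemm.plain}
Suppose $\Prb$ is plain and $c\in\Al\setminus D$. The following are equivalent.
\begin{enumerate}
\item $\Prb$ has a solution.
\item Some $\theta$ maps the unknowns of $\Prb$ to first-order terms over $D\cup\{c\}$ and satisfies $r\theta=_Es\theta$ for all $r\ueq s$ in $\Prb$.
\item $\Prb^\lambda$ has a solution modulo $\beta\eta$ and $E$.
\end{enumerate}
\end{lemm}
\begin{proof}
\emph{1 implies 2.} Let $\kappa(r)$ replace by $c$ every maximal subterm of $r$ which is an abstraction, a suspension, or an atom outside $D$. Then $\kappa$ commutes with term-formers and with permutations of $D$. It maps an $E$-step which is not under an abstraction to an $E$-step, and it is unchanged by every other generating step of $\approx$. So if $\theta$ is a solution then $X\mapsto\kappa(\theta(X))$ is as required.

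\emph{2 implies 1 and 3.} Part~1 is immediate. For part~3 map $X$ to $\lambda d_1\dots\lambda d_n.\theta(X)$. Applied to $\pi(d_1),\dots,\pi(d_n)$, this reduces to $\pi\cdot\theta(X)$.

\emph{3 implies 2.} In a solution, replace every free variable by the term $\lambda\vec y.c$ of the same type. The long normal form of the value of $X$ is now $\lambda d_1\dots\lambda d_n.\theta(X)$, with $\theta(X)$ first-order over $D\cup\{c\}$. So $\lambda\vec d.r\theta$ and $\lambda\vec d.s\theta$ are equal modulo $\beta\eta$ and $E$. Interpreting them in the full type hierarchy over the free $E$-algebra on $D\cup\{c\}$ gives $r\theta=_Es\theta$.
\end{proof}

\section{A theory built from a group}
\label{sect.group}

We associate a theory to a group with an involution (Definition~\ref{defn.EG}). We solve its first-order problems using only the word problem of the group (Theorem~\ref{thrm.finitary}), and then show that one swapping expresses conjugacy to the involution (Lemma~\ref{lemm.conj}).

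First-order problems in this section may contain arbitrary additional free symbols. As usual, a set of unifiers is \emph{complete} when every unifier is, modulo $E$ and on the variables of the problem, an instance of one of its members. A theory is \emph{finitary} when every problem has a finite complete set.

\subsection{The theory and its free algebras}

Let $\Gamma$ be a finitely presented group and let $\tau\in\Gamma$ satisfy $\tau^2=1$. Write $\bar\gamma=\tau\gamma\tau$. Choose a finite generating set $\Sigma$ which is closed under inverses and contains $1$ and $\tau$. Choose a finite presentation of $\Gamma$ as a semigroup on $\Sigma$; one is obtained from a group presentation by adding the unit and inverse laws for the generators.

\begin{defn}
\label{defn.EG}
Take a ternary term-former for each $\tf s\in\Sigma$. For a nonempty word $w=\tf s_1\cdots\tf s_n$, write $w(x,y,z)$ for $\tf s_1(x,y,\cdots\tf s_n(x,y,z)\cdots)$. The theory $E_\Gamma$ consists of
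\[
\begin{array}{r@{\ }l@{\qquad}l}
u(x,y,z)&=v(x,y,z)&\text{for each defining relation $u=v$},\\
\tf s(y,x,z)&=(\tau\tf s\tau)(x,y,z)&\text{for each }\tf s\in\Sigma,\\
\tf s(x,x,z)&=1(x,x,z)&\text{for each }\tf s\in\Sigma.
\end{array}
\]
\end{defn}

This set is finite and variable-preserving. Modulo $E_\Gamma$, the term $w(x,y,z)$ depends only on the element $\gamma$ which $w$ represents, so we may write $\gamma(x,y,z)$. The axioms give
\begin{equation}
\label{eq.laws}
\begin{gathered}
\gamma(x,y,\gamma'(x,y,z))=(\gamma\gamma')(x,y,z),\\
\gamma(y,x,z)=\bar\gamma(x,y,z),\qquad \gamma(x,x,z)=1(x,x,z).
\end{gathered}
\end{equation}

\begin{defn}
Define \textbf{normal forms} inductively. A normal form is a variable, or a free symbol applied to normal forms, or a \textbf{block} $\langle x,y,\gamma,z\rangle$ with \textbf{tag} $\{x,y\}$ and \textbf{core} $z$. Here $\gamma\in\Gamma$, and $x,y,z$ are normal forms, and $z$ is not a block with tag $\{x,y\}$. Blocks are subject to exactly the identifications
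\[
\langle x,y,\gamma,z\rangle=\langle y,x,\bar\gamma,z\rangle
\qquad\text{and}\qquad
\langle x,x,\gamma,z\rangle=\langle x,x,1,z\rangle .
\]
The \textbf{height} of a normal form is the stage of the induction at which it appears. Define
\[
\tf s(x,y,m)=
\begin{cases}
\langle x,y,\tf s\gamma,z\rangle&\text{if }m=\langle x,y,\gamma,z\rangle,\\
\langle x,y,\tf s,m\rangle&\text{if $m$ is not a block with tag $\{x,y\}$.}
\end{cases}
\]
\end{defn}

\begin{lemm}
\label{lemm.free}
The algebra of normal forms is isomorphic to the algebra of first-order terms modulo $E_\Gamma$.
\end{lemm}
\begin{proof}
The operations are well-defined: in the first clause, $\gamma$ is determined by $m,x,y$ if $x\ne y$, and is irrelevant if $x=y$. The first and third axioms clearly hold. For the second,
\[
\tf s(y,x,\langle x,y,\gamma,z\rangle)=\langle y,x,\tf s\bar\gamma,z\rangle=\langle x,y,\bar{\tf s}\gamma,z\rangle,
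\]
and in the other case $\tf s(y,x,m)=\langle y,x,\tf s,m\rangle=\langle x,y,\bar{\tf s},m\rangle$.

So evaluation is a homomorphism from terms modulo $E_\Gamma$ to normal forms. By \eqref{eq.laws}, reading $\langle x,y,\gamma,z\rangle$ as $\gamma(x,y,z)$ is a well-defined homomorphism in the other direction. Both maps fix the variables, which generate both algebras.
\end{proof}

A \textbf{circuit} is a family of terms written as an acyclic graph, with sharing. We call its nodes \textbf{gates}.

\begin{lemm}
\label{lemm.wp}
If the word problem of $\Gamma$ is in polynomial time, then so is equality modulo $E_\Gamma$ of terms given by circuits.
\end{lemm}
\begin{proof}
Process the gates from the leaves upwards, recording which are equal. For each $\Sigma$-gate record its block, as three earlier gates and a word.

Consider a gate $\tf s(x,y,m)$. If $m$ has the record $\langle x',y',w,z\rangle$ and $\{x',y'\}=\{x,y\}$, then record $\langle x',y',\tf sw,z\rangle$ when $x=x'$, and $\langle x',y',\tau\tf s\tau w,z\rangle$ when $x\neq x'$. Otherwise record $\langle x,y,\tf s,m\rangle$.

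Words grow by at most three letters per gate. By Lemma~\ref{lemm.free}, comparing the new gate with an old one takes comparisons of earlier gates and at most one instance of the word problem.
\end{proof}

\subsection{First-order unification is finitary}

\begin{prop}
\label{prop.small.fo}
Suppose a first-order problem has $n$ subterms. Every $E_\Gamma$-unifier $\theta$ of it is an instance of a unifier given by a circuit with $O(n^2)$ gates, over $\Sigma$, the symbols of the problem, and new variables.
\end{prop}
\begin{proof}
Let $V$ be the set of normal forms of the $r\theta$, for $r$ a subterm of the problem. Each subterm $\tf s(r_1,r_2,r_3)$ yields an equality $v=\tf s(x,y,m)$ between elements of $V$, which we call a \emph{link}. Call the link \emph{inner} if $m$ is a block with tag $\{x,y\}$. Otherwise call it an \emph{entry}; in this case $m$ is the core of $v$.

Make $V$ into a graph by joining $v$ to $m$ for each inner link. A \emph{cluster} is a connected component which contains the left side of some link. All elements of a cluster $C$ are blocks with the same tag and the same core. Fix an order $x,y$ on that tag; both $x$ and $y$ are in $V$. Every link with left side in $C$ can then be written $v=\gamma(x,y,m)$, where $\gamma$ is $\tf s$ or $\bar{\tf s}$.

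Choose a base $e_C\in V$ as follows. If $C$ has an entry, let $e_C$ be the common core. If not, let $e_C$ be any element of $C$. Every $v\in C$ equals $\gamma_v(x,y,e_C)$ for some $\gamma_v\in\Gamma$. If $x=y$ take $\gamma_v=1$. If $x\neq y$ then $\gamma_v$ is unique, and therefore
\begin{equation}
\label{eq.labels}
\gamma_v=\gamma\gamma_m\ \text{ for an inner link},\qquad
\gamma_v=\gamma\ \text{ for an entry},\qquad
\gamma_{e_C}=1\ \text{ if }e_C\in C .
\end{equation}
Since $C$ is connected, each $\gamma_v$ is represented by a word of length at most $3n$.

Define a term $h(v)$ for each $v\in V$, by induction on height.
\begin{itemize}
\item If $v$ is in a cluster $C$, let $h(v)=\gamma_v(h(x),h(y),p_C)$. Here $p_C$ is $h(e_C)$ if $C$ has an entry, and is a new variable $Z_C$ if not.
\item If $v=\tf f(v_1,\dots,v_k)$ is the value of a subterm headed by a free symbol $\tf f$, let $h(v)=\tf f(h(v_1),\dots,h(v_k))$.
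\item Otherwise let $h(v)$ be a new variable $Z_v$.
\end{itemize}
These terms form a circuit with $O(n^2)$ gates. Let $\delta$ map $Z_C$ to $e_C$ and $Z_v$ to $v$. By induction, $h(v)\delta$ has normal form $v$.

The map $h$ preserves every link modulo $E_\Gamma$. For $x\ne y$ this follows from \eqref{eq.labels} and the first two laws in \eqref{eq.laws}. For $x=y$ it follows from the first and third laws. Put $\sigma(X)=h(X\theta)$. By induction on subterms, $r\sigma=_{E_\Gamma}h(r\theta)$. So $\sigma$ is a unifier, and $\theta$ is its instance by $\delta$.
\end{proof}

\begin{thrm}
\label{thrm.finitary}
Suppose the word problem of $\Gamma$ is in polynomial time. Then first-order $E_\Gamma$-unification with arbitrary free symbols is finitary, a finite complete set of unifiers can be computed, and solvability is in \NP.
\end{thrm}
\begin{proof}
Up to the names of the new variables, finitely many substitutions meet the bound of Proposition~\ref{prop.small.fo}. List them, and use Lemma~\ref{lemm.wp} to keep the unifiers. For the \NP\ bound, guess one and check it.
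\end{proof}

\subsection{Nominal and pattern unification are undecidable}

\begin{lemm}
\label{lemm.conj}
Let $a,b\in\Al$ be distinct and let $w$ be a nonempty word over $\Sigma$. The plain problem
\[
X\ueq w(a,b,(a\ b)\cdot X)
\]
is solvable modulo $E_\Gamma$ if and only if $w\tau$ is conjugate to $\tau$ in $\Gamma$.
\end{lemm}
\begin{proof}
Write $\pi=(a\ b)$. By Lemmas~\ref{lemm.plain} and~\ref{lemm.free}, the problem is solvable exactly when some normal form $m$ over $a,b,c$ satisfies $m=w(a,b,\pi\cdot m)$.

Such an $m$ is a block with tag $\{a,b\}$, say $m=\langle a,b,\gamma,z\rangle$. Then
\[
\pi\cdot m=\langle b,a,\gamma,\pi\cdot z\rangle=\langle a,b,\bar\gamma,\pi\cdot z\rangle,
\qquad\text{so}\qquad
w(a,b,\pi\cdot m)=\langle a,b,w\bar\gamma,\pi\cdot z\rangle .
\]
Hence $\gamma=w\tau\gamma\tau$, which is to say $w\tau=\gamma\tau\gamma^{-1}$. Conversely, given such a $\gamma$, take $m=\langle a,b,\gamma,c\rangle$.
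\end{proof}

\begin{rmrk}
We could try to remove the swapping by writing $X'$ for $(a\ b)\cdot X$ and adding the mirror image of the equality. This gives the first-order problem $X\ueq w(a,b,X')$, $X'\ueq w(b,a,X)$, with $a$ and $b$ constants. It is solvable exactly when $(w\tau)^2=1$. The nominal problem asks in addition for the conjugacy class of $w\tau$.
\end{rmrk}

It remains to choose the group. We adapt the orbit method of Bogopolski, Martino and Ventura \cite{BMV}, which builds on Mihailova \cite{Mih}, to characteristic~$2$. Finite presentability comes from an argument of Baumslag \cite{Baum}.

Let $R=\mathbb F_2[\xi,\xi^{-1},(1+\xi)^{-1}]$, and let $W$ be the \emph{additive} group of $2\times2$ matrices over $R$. Let $(i,j)\in\ZZ^2$ act on $W$ as multiplication by $\xi^i(1+\xi)^j$.

\begin{lemm}
\label{lemm.baumslag}
$W\rtimes\ZZ^2$ is finitely presented.
\end{lemm}
\begin{proof}
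See Appendix~\ref{sect.app}.
\end{proof}

\begin{lemm}
\label{lemm.pingpong}
$\mathrm{SL}_2(\mathbb F_2[\xi])$ contains free groups of every finite rank.
\end{lemm}
\begin{proof}
See Appendix~\ref{sect.app}.
\end{proof}

\begin{prop}
\label{prop.group}
There is a finitely presented group $\Gamma$ with word problem in polynomial time, and an element $\tau$ of order $2$, such that conjugacy to $\tau$ is undecidable.
\end{prop}
\begin{proof}
By the Novikov--Boone theorem \cite{Boone}, some group $\langle y_1,\dots,y_k\mid r_1,\dots,r_l\rangle$ has undecidable word problem. Using Lemma~\ref{lemm.pingpong}, identify the free group $F$ on the $y_i$ with a subgroup of $\mathrm{SL}_2(\mathbb F_2[\xi])$. Let $F_0$ be the normal closure of the $r_j$ in $F$. Membership of $F_0$ is undecidable.

Let $Q$ be the free group on generators $\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_l$. It acts on $W$ by the $R$-linear maps
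\[
\alpha_i(m)=y_i\,m\,y_i^{-1},\qquad \beta_j(m)=r_j\,m .
\]
Put $\Gamma=W\rtimes(\ZZ^2\times Q)$, and let $\tau\in W$ be the identity matrix. It has order $2$ because $R$ has characteristic~$2$.

\emph{Presentation.} We have $\Gamma=(W\rtimes\ZZ^2)\rtimes Q$. By Lemma~\ref{lemm.baumslag} this is a semidirect product of finitely presented groups, so it is finitely presented.

\emph{Word problem.} An element consists of a matrix, two integers, and a reduced word. When we multiply out $n$ generators, the matrix entries have the form $p/(\xi(1+\xi))^d$ with $d$ and $\deg p$ in $O(n)$. The calculation takes polynomial time.

\emph{Conjugacy.} Since $W$ is abelian, the conjugacy class of $\tau$ is its orbit under $\ZZ^2\times Q$. We claim that its orbit under $Q$ is $F_0$. On the one hand, $F_0$ contains the identity matrix and is stable under every $\alpha_i^{\pm1}$ and $\beta_j^{\pm1}$. On the other hand, for $u\in F$ let $\alpha_u\in Q$ act as conjugation by $u$. Then $\alpha_u\beta_j\alpha_u^{-1}$ acts as left multiplication by $ur_ju^{-1}$, and these elements generate $F_0$. This proves the claim.

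So a matrix $u\in F$, regarded as an element of $W$, is conjugate to $\tau$ exactly when $u=\lambda u_0$ for some $u_0\in F_0$ and $\lambda=\xi^i(1+\xi)^j$. Taking determinants gives $\lambda^2=1$, so $\lambda=1$. Thus $u$ is conjugate to $\tau$ if and only if $u\in F_0$. From a word in the $y_i$ we can compute its matrix, and from the matrix a word in the generators of $\Gamma$.
\end{proof}

\begin{thrm}[Undecidability]
\label{thrm.main}
There is a finite set $E$ of variable-preserving equations with the following properties.
\begin{enumerate}
\item First-order $E$-unification with arbitrary free symbols is finitary, finite complete sets of unifiers are computable, and solvability is in \NP.
\item Nominal unification modulo $E$ is undecidable, already for the equalities
\[X\ueq w(a,b,(a\ b)\cdot X).\]
\item Pattern unification modulo $E$ is undecidable, already for the equalities
\[\lambda a.\lambda b.X\,a\,b\ueq\lambda a.\lambda b.w(a,b,X\,b\,a).\]
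\end{enumerate}
\end{thrm}
\begin{proof}
Take $E_\Gamma$ for the group of Proposition~\ref{prop.group}. Part~1 is Theorem~\ref{thrm.finitary}. By Lemma~\ref{lemm.conj}, a word $u$ is conjugate to $\tau$ exactly when the equality in part~2 is solvable for $w=u\tau$. Part~3 follows by Lemma~\ref{lemm.plain}.
\end{proof}

\section{Nominal AC-unification problems}
\label{sect.ac}

By Theorem~\ref{thrm.main}, a positive result needs more than the existence of a first-order algorithm. For AC we show that every solution can be generalised to one of bounded size \emph{while keeping its symmetries} (Proposition~\ref{prop.small}). The algorithm and the upper bound both follow.

Each term-former in this section is free, commutative, or AC. Purely associative term-formers are also allowed in Subsections~\ref{subsect.constrained}, \ref{subsect.values} and~\ref{subsect.assoc}.

\subsection{Constrained unifiers}
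\label{subsect.constrained}

Modulo commutativity, $X\ueq(a\ b)\cdot X$ has no finite complete set of substitutions as solutions. As in \cite{BC97,NomC,Fix}, we therefore keep such equalities as part of the answer.

\begin{defn}
A \textbf{fixed-point set} $\Phi$ is a finite set of equalities $g\cdot Z^S\ueq Z^S$, where $g$ is a permutation and $g\cdot S=S$. Let $\Phi_Z$ be the finite group generated by the permutations which $\Phi$ applies to $Z$. Let $\approx_\Phi$ be the least congruence which contains $\approx$ and relates $(\pi\circ g)\cdot Z$ to $\pi\cdot Z$ for all $\pi$ and all $g\in\Phi_Z$. Write $\TT_\Phi$ for the quotient.

A \textbf{constrained unifier} of $\Prb$ is a pair $(\sigma,\Phi)$ such that $r\sigma\approx_\Phi s\sigma$ for all $r\ueq s$ in $\Prb$. Call $\theta$ an \textbf{instance} of it when some solution $\delta$ of $\Phi$ satisfies $X\sigma\delta\approx X\theta$ for all unknowns $X$ of $\Prb$.
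\end{defn}

\begin{lemm}
\label{lemm.sound}
If $\delta$ solves $\Phi$ and $r\approx_\Phi s$, then $r\delta\approx s\delta$. Every instance of a constrained unifier of $\Prb$ solves $\Prb$, and every constrained unifier has an instance.
\end{lemm}
\begin{proof}
The first claim holds for each generator of $\approx_\Phi$, and the second follows from it. For the third, the substitution which maps every unknown to $[a]a$ solves $\Phi$.
\end{proof}

The generators of $\approx_\Phi$ preserve free atoms, \textbf{size} (counting a suspension as one symbol), and the \textbf{head} of a term (an atom, an unknown, a term-former, or `abstraction'). They are also stable under permutations. The next lemma is the usual description of equality modulo $\alpha$ and AC, with a clause for $\Phi$.

\begin{lemm}
\label{lemm.structure}
Equality in $\TT_\Phi$ is decidable, and it satisfies the following.
\begin{enumerate}
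\item Free term-formers are injective. Commutative ones are injective up to the order of their two arguments.
\item For an AC symbol $+$, every element is the sum of a unique nonempty finite multiset of elements whose head is not $+$. We call these its \textbf{summands}. For an associative symbol, every element is likewise the product of a unique nonempty list of \textbf{factors}.
\item $[a]r=[a]s$ exactly when $r=s$. For $a\ne b$, $[a]r=[b]s$ exactly when $b\notin\fa(r)$ and $(b\ a)\cdot r=s$.
\item $\pi\cdot Z^S=\pi'\cdot Z^S$ exactly when $\pi$ and $\pi'\circ g$ agree on $S$ for some $g\in\Phi_Z$.
\end{enumerate}
\end{lemm}
\begin{proof}
See Appendix~\ref{sect.app}.
\end{proof}

\subsection{Values and facts}
\label{subsect.values}

Fix a problem $\Prb$, and let $n$ be its size including the signature. Let $A$ be the set of atoms which occur in its terms, are moved by its permutations, or lie in the difference between $\Al$ and one of its permission sets. If this set is empty, put one atom in it. Let $G$ be the group of all permutations of $A$, and put
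\[
N=2n\cdot|A|! .
\]
If $\fa(z)\subseteq A\cup\Al$, define the permission set
\[
S(z)=(\Al\setminus A)\cup(\fa(z)\cap A).
\]
Then $\fa(z)\subseteq S(z)$, and $S(g\cdot z)=g\cdot S(z)$ for $g\in G$.

\begin{defn}
Let $\theta$ solve $\Prb$. Its set of \textbf{values} is
\[
V=\{g\cdot(r\theta)\mid g\in G,\ r\text{ is a subterm or an unknown of }\Prb\}\subseteq\TT .
\]
A \textbf{fact} is an equality which holds in $\TT$ and has one of the forms
\[
v=a,\qquad v=\tf f(v_1,\dots,v_k),\qquad v=[a]v_1,
\]
where $a\in A$ and $v,v_1,\dots,v_k\in V$.
\end{defn}

We have $|V|\le N$, and all values have free atoms in $A\cup\Al$. The group $G$ acts on $V$ and maps facts to facts.

\begin{lemm}
\label{lemm.rebuild}
Suppose $h:V\to\TT_\Phi$ satisfies the following.
\begin{itemize}
\item[\textup{(H1)}] $h(g\cdot v)=g\cdot h(v)$ for all $g\in G$.
\item[\textup{(H2)}] $\fa(h(v))\subseteq S(v)$.
\item[\textup{(H3)}] Every fact remains true when $h$ is applied to $v,v_1,\dots,v_k$.
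\end{itemize}
Let $\sigma(X)$ represent $h(X\theta)$ for each unknown $X$ of $\Prb$, and let $\sigma$ fix all other unknowns. Then $(\sigma,\Phi)$ is a constrained unifier of $\Prb$.
\end{lemm}
\begin{proof}
If $X^S$ occurs in $\Prb$ then $S$ contains $\Al\setminus A$ and $\fa(X\theta)$, and so it contains $S(X\theta)$. By (H2), $\sigma$ is a substitution. By induction on subterms, $r\sigma=h(r\theta)$ in $\TT_\Phi$; we use (H1) for suspensions and (H3) for the other cases. So $r\theta\approx s\theta$ implies $r\sigma\approx_\Phi s\sigma$.
\end{proof}

\subsection{Decomposing sums symmetrically}

Stickel's algorithm counts the occurrences of each summand, and decomposes the resulting vector into minimal solutions of a linear system. This can break symmetry. Let $\pi=(a\ b)$ and consider
\[
X_1+X_2\ueq Y+\pi\cdot Y,\qquad \pi\cdot X_1\ueq X_1,\qquad \pi\cdot X_2\ueq X_2 .
\]
One solution is $X_1=a+b+c$, $X_2=c$, $Y=a+c$. The summand $c$ is fixed by $\pi$, and its multiplicities in $(X_1,X_2,Y,\pi\cdot Y)$ are $(1,1,1,1)$. This vector has two decompositions into minimal solutions of $x_1+x_2=y+y'$, and $\pi$ exchanges them.

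We avoid this by using a different linear system for each summand, which incorporates the stabiliser of that summand.

\begin{defn}
Fix an AC symbol $+$, and let $V_0$ be the set of values whose head is not $+$. Call $\bb\in\mathbb N^V$ \textbf{additive} when $\bb(v)=\bb(v_1)+\bb(v_2)$ for every fact $v=v_1+v_2$. The group $G$ acts on additive vectors by $(g\cdot\bb)(g\cdot v)=\bb(v)$.
\end{defn}

We use Pottier's bound \cite{Pottier}. Let $M$ be an integer matrix in which the absolute values in each row add up to at most $\mu$. Then every minimal nonzero solution of $Mx=0$ in natural numbers has coordinate sum at most $(1+\mu)^{\operatorname{rank}M}$. Every solution in natural numbers is a sum of minimal ones.

Below, $m\,u$ denotes the sum of $m$ copies of $u$, and is omitted from a sum when $m=0$.

\begin{lemm}
\label{lemm.decomp}
There are additive vectors $\bb_u$ for $u\in V_0$, a $G$-stable set $B$ of nonzero additive vectors, and elements $z_\bb\in\TT$ for $\bb\in B$, with the following properties.
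\begin{enumerate}
\item All these vectors have entries at most $4^N$.
\item $\bb_{g\cdot u}=g\cdot\bb_u$ and $z_{g\cdot\bb}=g\cdot z_\bb$ for all $g\in G$.
\item On $V_0$, the vector $\bb_u$ is the indicator function of $u$, and every $\bb\in B$ is zero.
\item For every $v\in V$,
\[
v=\sum_{u\in V_0}\bb_u(v)\,u+\sum_{\bb\in B}\bb(v)\,z_\bb .
\]
\end{enumerate}
\end{lemm}
\begin{proof}
Let $U$ be the set of all summands of values. It is finite and $G$-stable, and $U\cap V=V_0$. For $u\in U$ let $\cc_u(v)$ be the multiplicity of $u$ in $v$. Then $\cc_u$ is additive and $\cc_{g\cdot u}=g\cdot\cc_u$.

Choose one $u$ from each orbit of $U$, and let $H\le G$ be its stabiliser. The additive vectors fixed by $H$ are the solutions in natural numbers of a homogeneous system with at most $N$ variables and with $\mu\le3$. The vector $\cc_u$ is one of them. By Pottier's bound, $\cc_u$ is the sum of a multiset $M_u$ of nonzero additive vectors, each fixed by $H$ and each with entries at most $4^N$. Put $M_{g\cdot u}=g\cdot M_u$. This does not depend on the choice of $g$, because $H$ fixes every member of $M_u$.

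Now $M_u$ is defined, and has sum $\cc_u$, for all $u\in U$. If $u\notin V_0$ then $\cc_u$ is zero on $V_0$, and so is every member of $M_u$. If $u\in V_0$ then $\cc_u$ restricts on $V_0$ to the indicator function of $u$. In that case exactly one member of $M_u$, counted with multiplicity, is nonzero on $V_0$. Call it $\bb_u$ and remove it from $M_u$.

Let $B$ be the set of vectors which remain in some $M_u$. Let $z_\bb$ be the sum of the $u\in U$, each taken as many times as $\bb$ remains in $M_u$. Parts~1 to~3 hold by construction. In part~4, each $u\in U$ has multiplicity $\cc_u(v)$ on both sides.
\end{proof}

\subsection{The unification algorithm}

Circuits may now contain atoms, suspensions, abstractions and term-formers. They may also contain nonempty \textbf{weighted sums} $\sum_i m_i\,p_i$ of distinct earlier gates $p_i$, with the weights $m_i$ in binary.

\begin{defn}
Put $K=N+n(4^N+1)^N$. Fix a stock of new unknowns, with $K$ of them for each permission set that agrees with $\Al$ outside $A$. Call a pair $(\sigma,\Phi)$ \textbf{small} when:
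\begin{itemize}
\item $\sigma$ moves only unknowns of $\Prb$, and its values on these are given by a circuit with at most $K$ suspensions, at most $N$ other gates, and weights at most $4^N$;
\item this circuit and $\Phi$ use only atoms in $A$, permutations in $G$, and unknowns from the stock.
\end{itemize}
\end{defn}

\begin{prop}
\label{prop.small}
Every solution $\theta$ of $\Prb$ is an instance of a small constrained unifier.
\end{prop}
\begin{proof}
\emph{New unknowns.} Call a value a \emph{leaf} when its head is not an AC symbol and it is not the left side of any fact. Put $z_v=v$ for each leaf $v$. Apply Lemma~\ref{lemm.decomp} to each AC symbol, and let $L$ be the disjoint union of the set of leaves and the resulting sets $B$. Then $|L|\le K$, the group $G$ acts on $L$, and $z_{g\cdot\ell}=g\cdot z_\ell$. Each $z_\ell$ has free atoms in $A\cup\Al$.

Choose one $\ell$ from each orbit of $L$. Give it its own unknown $Z_\ell$ from the stock, with permission set $S(z_\ell)$. Let $\Phi$ consist of the equalities $g\cdot Z_\ell\ueq Z_\ell$ for $g$ in the stabiliser of $\ell$. Such a $g$ fixes $z_\ell$, and so preserves $S(z_\ell)$. Thus $\Phi$ is a fixed-point set, and it is solved by the substitution $\delta$ with $\delta(Z_\ell)=z_\ell$.

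Define $\zeta:L\to\TT_\Phi$ by $\zeta(g\cdot\ell)=g\cdot Z_\ell$. This is well-defined by the choice of $\Phi$, and it commutes with $G$. For every $\ell\in L$ we have $\fa(\zeta(\ell))=S(z_\ell)$ and $\zeta(\ell)\delta=z_\ell$.

\emph{The map $h$.} We define $h:V\to\TT_\Phi$ by induction on size, and we prove (H1), (H2) and $h(v)\delta=v$ as we go.
\begin{itemize}
\item \emph{The case of a leaf.} Put $h(v)=\zeta(v)$. The three properties were just noted.

\item \emph{The case where $v$ is the left side of a fact and its head is not AC.} According to the form of the fact, let $h(v)$ be $a$, or $\tf f(h(v_1),\dots,h(v_k))$, or $[a]h(v_1)$.

We must check that the choice of fact does not matter. For term-formers this is part~1 of Lemma~\ref{lemm.structure}. Suppose $v=[a]v_1=[b]v_2$ with $a,b\in A$. If $a=b$ then $v_1=v_2$. Otherwise $b\notin\fa(v_1)$ and $v_2=(b\ a)\cdot v_1$. Since $b\in A$, (H2) gives $b\notin\fa(h(v_1))$. Since $(b\ a)\in G$, (H1) gives $h(v_2)=(b\ a)\cdot h(v_1)$. So $[a]h(v_1)=[b]h(v_2)$.

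Now (H1) holds at $v$ because $G$ maps facts to facts. The other two properties are inherited from the arguments. For an abstraction we use $S([a]v_1)=S(v_1)\setminus\{a\}$.

\item \emph{The case where the head of $v$ is an AC symbol $+$.} Put
\begin{equation}
\label{eq.h}
h(v)=\sum_{u\in V_0}\bb_u(v)\,h(u)+\sum_{\bb\in B}\bb(v)\,\zeta(\bb).
\end{equation}
Compare this with part~4 of Lemma~\ref{lemm.decomp}. The sum is nonempty, and each $u$ with a nonzero weight is smaller than $v$. Each $u$ and $z_\bb$ with a nonzero weight has its free atoms in $\fa(v)$, which gives (H2). The same comparison gives $h(v)\delta=v$. Part~2 of the lemma gives (H1).
\end{itemize}

\emph{Preservation of facts.} Facts whose head is not AC are preserved by definition. For an AC symbol $+$, part~3 of Lemma~\ref{lemm.decomp} shows that \eqref{eq.h} also holds for $v\in V_0$. So it holds for every value. All the vectors in it are additive, and therefore $v=v_1+v_2$ implies $h(v)=h(v_1)+h(v_2)$. This proves (H3).

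Lemma~\ref{lemm.rebuild} gives a constrained unifier $(\sigma,\Phi)$, and $\theta$ is its instance by $\delta$. It is small, since we used one suspension for each element of $L$ and at most one further gate for each value.
\end{proof}

\begin{defn}
\label{defn.algorithm}
The \textbf{unification algorithm} lists the small pairs $(\sigma,\Phi)$ and returns those which are constrained unifiers of $\Prb$.
\end{defn}

\begin{thrm}[Termination, soundness and completeness]
\label{thrm.algorithm}
With free, commutative and AC symbols, the algorithm terminates. The solutions of $\Prb$ are exactly the instances of the finitely many pairs which it returns. It returns no pair if and only if $\Prb$ is unsolvable.
\end{thrm}
\begin{proof}
There are finitely many small pairs, and each can be tested by Lemma~\ref{lemm.structure}. The other claims are Lemma~\ref{lemm.sound} and Proposition~\ref{prop.small}.
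\end{proof}

\begin{thrm}[Upper bound]
\label{thrm.upper}
With free, commutative and AC symbols, solvability can be decided in nondeterministic time polynomial in $n\cdot|A|!$. So it is in \NEXP, and it is in \NP\ when $|A|$ is bounded.
\end{thrm}
\begin{proof}
Suppose $\Prb$ is solvable, and take a small constrained unifier. Replace all its suspensions by a single copy of $[a]a$, where $a\in A$, and add up the corresponding weights. By Lemma~\ref{lemm.sound} this gives a solution. Its circuit has no unknowns, has at most $N+2$ gates, and has weights at most $K\cdot4^N$. Such weights have $O(N^2)$ bits.

We guess a circuit of this kind and check it in time polynomial in $N$, as follows. Bypass any sum of total weight $1$. Make a renamed copy of the circuit for each $g\in G$. Add the terms $g\cdot r$, for $g\in G$ and $r$ a side of an equality in $\Prb$, connecting each suspension $\pi\cdot X$ to the gate for $X$ in copy $\pi$. Every gate $p$ now has, for each $g\in G$, a gate $g\cdot p$ of the same depth.

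Compute the free atoms of every gate, and check the permission sets of the unknowns of $\Prb$. For every gate with an AC head, compute its summands as a weighted list of gates of smaller depth. The lengths of the weights grow additively with depth, so they remain polynomial in $N$.

Finally decide equality for all pairs of gates, in order of the larger of their depths, using Lemma~\ref{lemm.structure}. For two sums we compare the total weight of each equality class of summands. For $[a]p$ and $[b]p'$ with $a\ne b$, we check $b\notin\fa(p)$ and compare $(b\ a)\cdot p$ with $p'$. The remaining cases compare heads and arguments. Each step uses only pairs which have already been decided.
\end{proof}

\subsection{Adding associative symbols}
\label{subsect.assoc}

Associative unification is not finitary even at first order, so here we consider solvability only.

Suppose a finite group permutes a finite alphabet. A \emph{twisted word equation} is a word equation in which a variable $x$ may also occur as $g\cdot x$, with $g$ acting letter by letter. Solvability of finite systems of twisted word equations with regular constraints is decidable \cite{DG,DE}. (The theorem is stated for alphabets with involution. We may add formal inverses and exclude them using the constraints.)

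\begin{thrm}
\label{thrm.assoc}
With free, associative, commutative and AC symbols, solvability of nominal problems is decidable.
\end{thrm}
\begin{proof}
Let $\theta$ solve $\Prb$ and let $\odot$ be a purely associative symbol. Take as alphabet the values whose head is not $\odot$, together with a letter $*$ fixed by $G$. For $v\in V$ let $w_v$ be the list of factors of $v$, with every factor outside $V$ replaced by $*$. Let $\Omega_v$ be the set of letters in $w_v$. The words $w_v$ solve the following system in variables $x_v$:
\[
\begin{array}{l@{\qquad}l}
x_u=u&\text{for each value $u$ whose head is not $\odot$},\\
x_v=x_{v_1}x_{v_2}&\text{for each fact }v=v_1\odot v_2,\\
x_{g\cdot v}=g\cdot x_v\ \text{ and }\ x_v\in\Omega_v^+&\text{for each }v\in V\text{ and }g\in G.
\end{array}
\]
Up to renaming, there are finitely many systems of this shape with group $G$, at most $N$ variables, and at most $N+1$ letters. We can list them, decide which are solvable, and find a solution to each of those by search. So from $\Prb$ alone we can compute a number $\beta$ such that the system above has a solution $(x_v)$ in words of length at most $\beta$.

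Choose such a solution for each purely associative symbol, and repeat the construction in Proposition~\ref{prop.small} with one change. A value $v$ with head $\odot$ is not counted as a leaf, and is treated by a new case: $h(v)$ is the $\odot$-product of the $h(u)$, as $u$ runs through $x_v$, where $h(*)=[a]a$.

Every letter of $\Omega_v$ other than $*$ is a factor of $v$. So the induction on size is valid and (H2) holds. The equations $x_{g\cdot v}=g\cdot x_v$ give (H1), and the first two lines of the system give (H3) for $\odot$. The other cases are as before. We no longer claim $h(v)\delta=v$, which was not used in proving (H1) to (H3).

By Lemmas~\ref{lemm.rebuild} and~\ref{lemm.sound}, $\Prb$ has a solution without unknowns, with atoms in $A$, and with size bounded by a computable function of $N$ and $\beta$. It suffices to try all substitutions within that bound.
\end{proof}

\section{A matching lower bound}
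\label{sect.lower}

We show that Theorem~\ref{thrm.upper} gives the right complexity class. A permutation of polynomially many atoms can have exponential order. The orbit of one term can therefore serve as an exponentially large grid, and sums can serve as subsets of that grid.

\begin{defn}
A \textbf{tiling system} is a finite set $T$ with two binary relations $\mathit{Hor}$ and $\mathit{Ver}$. An \textbf{$M$-tiling with initial word} $w_0\cdots w_{k-1}$ is a map $\chi:\ZZ_M\times\ZZ_M\to T$ such that $\chi(i,0)=w_i$ for $0\le i<k$ and, for all $i$ and $j$,
\[
(\chi(i,j),\chi(i+1,j))\in\mathit{Hor}
\qquad\text{and}\qquad
(\chi(i,j),\chi(i,j+1))\in\mathit{Ver}.
\]
\end{defn}

We use the following consequence of \cite[Theorem~6.1.2]{BGG}. For every language $\mathcal L$ in \NEXP\ there are a tiling system, a polynomial $p\ge1$, and a polynomial-time map $x\mapsto w$ such that, for every $M\ge2^{p(|x|)}$, an $M$-tiling with initial word $w$ exists if and only if $x\in\mathcal L$.

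\begin{defn}
\label{defn.tiling.problem}
Given $x$, put $m=p(|x|)$. Let $M$ be the product of the first $m$ primes $p_1,\dots,p_m$, so that $M\ge2^m$. Choose disjoint cycles $\kappa_1,\dots,\kappa_{2m}$ on $\Al$, where $\kappa_l$ and $\kappa_{m+l}$ have length $p_l$. Choose an atom $a_l$ on each cycle $\kappa_l$, and an atom $o\in\Al$ on none of them. With $\tf f$ a free binary symbol, put
\[
\pi=\kappa_1\cdots\kappa_m,\qquad
\rho=\kappa_{m+1}\cdots\kappa_{2m},\qquad
t_{ij}=\pi^i\rho^j\cdot\tf f(a_1,\tf f(a_2,\dots\tf f(a_{2m-1},a_{2m})\dots)).
\]
Let $\Prb_x$ be the following plain problem, where $+$ is AC.
\begin{align}
U_0&\ueq t_{00}\label{eq.t1}\\
U_l&\ueq\textstyle\sum_{0\le i<|\kappa_l|}\kappa_l^i\cdot U_{l-1}&&(1\le l\le2m)\label{eq.t2}\\
\textstyle\sum_{d\in T}X_d&\ueq U_{2m}+|T|\,o\label{eq.t3}\\
\pi\cdot X_d+X_e+Y_{de}&\ueq U_{2m}+3\,o&&((d,e)\notin\mathit{Hor})\label{eq.t4}\\
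\rho\cdot X_d+X_e+Y'_{de}&\ueq U_{2m}+3\,o&&((d,e)\notin\mathit{Ver})\label{eq.t5}\\
X_{w_i}&\ueq t_{i0}+Z_i&&(0\le i<|w|)\label{eq.t6}
\end{align}
\end{defn}

Since $p_m=O(m\log m)$, we can construct $\Prb_x$ in polynomial time. The atom $o$ is there to keep sums nonempty.

\begin{lemm}
\label{lemm.tiling}
$\Prb_x$ is solvable if and only if there is an $M$-tiling with initial word $w$.
\end{lemm}
\begin{proof}
By the Chinese remainder theorem, the terms $t_{ij}$ for $(i,j)\in\ZZ_M\times\ZZ_M$ are distinct, and they run through all choices of one atom from each cycle. So \eqref{eq.t1} and \eqref{eq.t2} determine the $U_l$, and they make $U_{2m}$ the sum of all the $t_{ij}$, each taken exactly once.

\emph{From a solution to a tiling.} By \eqref{eq.t3}, each $t_{ij}$ is a summand of the value of exactly one $X_d$. Let $\chi(i,j)$ be that $d$. Suppose $\chi(i,j)=d$ and $\chi(i+1,j)=e$ with $(d,e)\notin\mathit{Hor}$. Then $t_{i+1,j}=\pi\cdot t_{ij}$ occurs at least twice on the left of \eqref{eq.t4} and once on the right, which is impossible. The vertical condition follows from \eqref{eq.t5} in the same way, and the initial condition follows from \eqref{eq.t6}.

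\emph{From a tiling to a solution.} Let $X_d$ be the sum of $o$ and those $t_{ij}$ with $\chi(i,j)=d$. This satisfies \eqref{eq.t3}. If $(d,e)\notin\mathit{Hor}$ then no $t_{ij}$ occurs twice in $\pi\cdot X_d+X_e$. Let $Y_{de}$ be the sum of $o$ and the $t_{ij}$ which do not occur there; this satisfies \eqref{eq.t4}. Define $Y'_{de}$ likewise. Let $Z_i$ be $X_{w_i}$ with the summand $t_{i0}$ removed.
\end{proof}

\begin{thrm}[Complexity]
\label{thrm.lower}
Nominal AC-unification is \NEXP-complete, and pattern AC-unification is \NEXP-hard. Both lower bounds hold with one AC symbol and one free binary symbol.
\end{thrm}
\begin{proof}
The upper bound is Theorem~\ref{thrm.upper}. The lower bound for nominal problems is Lemma~\ref{lemm.tiling}. Since $\Prb_x$ is plain and $\Prb_x^\lambda$ has polynomial size, Lemma~\ref{lemm.plain} transfers it to patterns.
\end{proof}

\begin{rmrk}
First-order AC-unification is \NP-complete \cite{KN}, and $\NP\ne\NEXP$ by the nondeterministic time hierarchy theorem. So, with no unproved assumption, neither problem in Theorem~\ref{thrm.lower} has a polynomial-time many-one reduction to first-order AC-unification.
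\end{rmrk}

\section{Conclusions}
\label{sect.concl}

Modulo equations, adding names to unification can raise its complexity from \NP\ to \NEXP, or from \NP\ to undecidable. In both cases the cause is the comparison of an unknown with its renamings: our hard nominal problems contain no abstractions. For associativity and commutativity the resulting symmetries can be controlled, and solvability is decidable.

\subsection{Related work}

\subsubsection*{Patterns modulo equations}

Qian and Wang \cite{QW} used first-order AC-unification as a black box within pattern unification. Boudet and Contejean \cite{BC97} repaired the resulting incompleteness (see Contejean's comment in \cite{RTA}), and they later studied combinations of pattern unification algorithms \cite{BC01}. Theorem~\ref{thrm.main} shows that no method can decide pattern unification for every variable-preserving theory with a finitary first-order algorithm.

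The paper \cite{BC97} is the closest precedent for Section~\ref{sect.ac}. It computes finite complete sets of constrained AC-unifiers for patterns, and Theorem~\ref{thrm.algorithm} is the nominal counterpart of that result. Our proof is direct and gives explicit size bounds, from which we obtain the exact complexity of the nominal problem.

\subsubsection*{Nominal terms modulo equations}

Fixed-point constraints in nominal unifiers come from the work of Ayala-Rinc\'on and coauthors on commutativity \cite{NomC,Fix}. The translation in Definition~\ref{defn.plain} is a special case of those in \cite{DGM,LV}. Counting summands goes back to Stickel \cite{Stickel}. Treating each symbol separately, with foreign subterms as constants, is the idea behind first-order combination methods such as \cite{BS}.

\subsubsection*{Groups}

Finitely presented groups with decidable word problem, in which conjugacy to an element of finite order is undecidable, were known before; Osin \cite{Osin} obtains one from an embedding theorem of Olshanskii and Sapir. We gave Proposition~\ref{prop.group} because its proof is short and yields a polynomial-time word problem. Its ingredients are from \cite{Baum,BMV,Mih}.

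\subsection{Future work}

The algorithm of Definition~\ref{defn.algorithm} is an enumeration. A practical version should generate only the stabilisers and vectors which a problem needs.

The theory $E_\Gamma$ equates some terms with their proper subterms. We do not know whether Theorem~\ref{thrm.main} can hold for a theory without this feature. In particular, we do not settle Boudet's question about fixed-point equalities in simple syntactic theories \cite{Boudet}. We also leave open the complexity of the problem in Theorem~\ref{thrm.assoc}.

\appendix

\section{Supplementary proofs}
\label{sect.app}

\begin{proof}[Proof of Lemma~\ref{lemm.baumslag}]
Let $P$ be the group with generators $e_1,\dots,e_4,p,q$ and the following relations, for all $i$ and $j$:
\[
e_i^2=[p,q]=[e_i,e_j]=[e_i,pe_jp^{-1}]=1,\qquad qe_iq^{-1}=e_i\,pe_ip^{-1}.
\]
Send the $e_i$ to the four matrix units, and send $p$ and $q$ to the generators of $\ZZ^2$. This defines a homomorphism $P\to W\rtimes\ZZ^2$. It is onto because the $\xi^i(1+\xi)^j$ span $R$. We show that it is injective.

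Write $e_{i,k}=p^ke_ip^{-k}$, so that $qe_{i,k}q^{-1}=e_{i,k}e_{i,k+1}$. We prove by induction on $d\ge1$ that $e_{i,k}$ and $e_{j,l}$ commute whenever $|k-l|\le d$. The case $d=1$ follows from the relations.

For the inductive step, conjugate $[e_{i,0},e_{j,d}]=1$ by $q$. We find that $e_{i,0}e_{i,1}$ commutes with $e_{j,d}e_{j,d+1}$. By hypothesis $e_{i,1}$ commutes with both $e_{j,d}$ and $e_{j,d+1}$, and $e_{i,0}$ commutes with $e_{j,d}$. So $e_{i,0}$ commutes with $e_{j,d+1}$. Conjugating by powers of $p$ completes the step.

Thus the $e_{i,k}$ generate an abelian group $W_0$ of exponent $2$. Their images in $W$ are linearly independent over $\mathbb F_2$, so the homomorphism is injective on $W_0$. Since $qW_0q^{-1}\subseteq W_0$, the groups $q^{-l}W_0q^l$ for $l\ge0$ form an increasing chain. The homomorphism is injective on their union $W_1$.

The group $W_1$ contains the $e_i$ and is normalised by $p$ and $q$. So every element of $P$ has the form $wp^iq^j$ with $w\in W_1$. If such an element maps to the identity then $i=j=0$, and then $w=1$.
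\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm.pingpong}]
For nonzero $p\in\xi\,\mathbb F_2[\xi]$ put
\[
U(p)=\begin{pmatrix}1&p\\0&1\end{pmatrix},\qquad L(p)=\begin{pmatrix}1&0\\p&1\end{pmatrix}.
\]
If $\deg f<\deg g$, then $U(p)$ maps the column $(f,g)$ to $(f+pg,g)$, and $\deg(f+pg)>\deg g$. The symmetric statement holds for $L(p)$. So a nonempty product of these matrices in which $U$ and $L$ alternate strictly increases the degree of a suitable standard basis vector. It is therefore not the identity.

Put $y_i=U(\xi^i)L(\xi^i)$ for $i\geq1$, so that $y_i^{-1}=L(\xi^i)U(\xi^i)$. Expand a nonempty reduced word in the $y_i$. Two matrices of the same kind meet only in the middle of $y_iy_j^{-1}$ or $y_i^{-1}y_j$ with $i\neq j$. There they merge to $L(\xi^i+\xi^j)$ or $U(\xi^i+\xi^j)$. The result is a nonempty alternating product, so the $y_i$ generate a free group freely.
\end{proof}

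\begin{proof}[Proof of Lemma~\ref{lemm.structure}]
Define the \emph{nameless form} of a term in three steps.
\begin{itemize}
\item Write each $\pi\cdot Z^S$ as $Z$ together with the family $(\pi(a))_{a\in S}$.
\item Replace each bound occurrence of an atom, including those in families, by its de Bruijn index. Erase the names on abstractions.
\item Flatten nested applications of the same associative or AC symbol. Regard the arguments of a commutative or AC symbol as a multiset. Identify a family $(x_a)_{a\in S}$ on $Z$ with $(x_{g(a)})_{a\in S}$ for each $g\in\Phi_Z$.
\end{itemize}
Every generating step of $\approx_\Phi$, in any context, leaves the nameless form unchanged.

Parts~1, 2 and~4 hold for equality of nameless forms by construction. For part~3, suppose $[a]r$ and $[b]s$ have the same nameless form. Remove the outer abstraction and replace the indices which refer to it by $b$. If $a=b$, we find that $r$ and $s$ have the same nameless form. If $a\ne b$, then $b$ is not free in $[b]s$ and hence not in $r$, and we find that $(b\ a)\cdot r$ and $s$ have the same nameless form.

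In each of the four parts, the stated condition on the components suffices to derive $\approx_\Phi$. So, by induction on size, terms with the same nameless form are related by $\approx_\Phi$. The two relations therefore coincide, and the four parts hold in $\TT_\Phi$.

They also give a decision procedure, by recursion on size. In part~4 the group $\Phi_Z$ is finite, and two permutations can differ only on the finitely many atoms which they move.
\end{proof}

\end{document}
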